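\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\vc{u}}
\newcommand{\vr}{\rho}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\supp}{\operatorname{supp}}

\title{On the negligible effect of a cloud of rigid particles\\ on a non--Newtonian fluid: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
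We give an elementary proof of a theorem of Feireisl, Roy, and Zarnescu: $N$ small rigid bodies moving in an incompressible non--Newtonian fluid with growth exponent $p\geq d$, $d=2,3$, leave no trace in the limit $N\to\infty$. Our test functions are piecewise constant in time and come from one explicit formula, so the dependence on the positions of the bodies is never differentiated. The largest diameter need only decay like a negative power of $N$. In particular, the original condition $A^N\sum_{n=1}^N r_{n,N}^d\to0$ on the diameters $r_{n,N}$ suffices for every $A>1$, as those authors conjectured.
\end{abstract}

\section{Introduction}\label{i}

We study a bounded container $\Omega\subset\R^d$, $d=2,3$, filled with a viscous incompressible fluid and $N$ freely moving rigid bodies $(\mathcal S_{n,N})_{n=1}^N$ of diameters
\[
0<r_{1,N}\leq\dots\leq r_{N,N}.
\]
The viscous stress is a subgradient of a convex potential of $p$--growth, $p\geq d$. Feireisl, Roy, and Zarnescu \cite{FRZ24} proved that the bodies disappear from the equations as $N\to\infty$ if
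\begin{equation}\label{i1}
A^N{\rm vol}[N]\to0,\qquad {\rm vol}[N]=\sum_{n=1}^N r_{n,N}^d,
\end{equation}
where $A$ is a sufficiently large constant. Our aim is a short, self--contained proof of their theorem.

\subsection{Fluid structure interaction problem}

At time $t$, the $n$-th body is a compact set $\mathcal S_{n,N}(t)\subset\overline\Omega$, obtained from a reference set $\mathcal S_{n,N}$ by a rigid motion. It has a constant density $\vr_{n,N}>0$, barycentre $\vc h_{n,N}(t)$, and velocity
\[
\vc h_{n,N}'(t)+\mathbb Q_{n,N}(t)\big(x-\vc h_{n,N}(t)\big),\qquad \mathbb Q_{n,N}\ \text{skew--symmetric}.
\]
The bodies may touch each other and the wall. The remaining part of $\Omega$ is occupied by a fluid of constant density $\vr_f>0$, where
\begin{equation}\label{i2}
\Div\vu=0,\qquad \vr_f\big(\partial_t\vu+\Div(\vu\otimes\vu)\big)+\Grad\Pi=\Div\mathbb S+\vr_f\vc g,\qquad \mathbb S\in\partial F(\Ds\vu).
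\end{equation}
Here $\Ds\vu$ is the symmetric part of $\Grad\vu$, and $F:\R^{d\times d}_{\rm sym}\to[0,\infty)$ is convex, with
\begin{equation}\label{i3}
F(0)=0,\qquad \underline F|\mathbb D|^p-c\leq F(\mathbb D)\leq\overline F|\mathbb D|^p+c,\qquad \underline F,\overline F>0.
\end{equation}
The fluid adheres to $\partial\Omega$ and to the bodies. These obey Newton's laws under the fluid stress and the volume force $\vc g$.

\subsection{Asymptotic limit}

We work with the weak solutions of Judakov \cite{Ju}. For their existence, see San Mart\'{\i}n, Starovoitov, and Tucsnak \cite{SST} and Feireisl \cite{Fe} in the Newtonian case, and Feireisl, Hillairet, and Ne\v casov\'a \cite{FHN} for a class of power--law fluids. The limit of one shrinking body was studied by Lacave and Takahashi \cite{LT} and by He and Iftimie \cite{HI}, among others. A logarithmically growing number of bodies in a Newtonian fluid was treated in \cite{FRZ22}.

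The main difficulty is that an admissible test function has to be rigid near every body. In \cite{FRZ22,FRZ24} such functions are obtained by composing $N$ restriction operators, each containing a Bogovskii correction and each following one body. The time derivative is then estimated by differentiating this composition with respect to all the centres. More recently, Bravin, Feireisl, Roy, and Zarnescu \cite{BFRZ} reached a polynomial number of bodies in a different setting: equal balls in a Newtonian fluid, in a periodic slab. They group the balls into \emph{clusters}, and introduce a cluster distance and a cluster projection to follow the moving configuration.

Our observation is that the test function need not follow the bodies. A solenoidal field can be made constant on balls of radius $\approx\delta$ by a correction of size $\approx\delta$, supported in a set of measure $\approx\delta^d$, up to powers of $N$. We keep this correction \emph{frozen} until a body has travelled the distance $\delta$, and then replace it. There are about $1/\delta$ replacements, each costing $o(\delta)$, so their total cost vanishes. No relation between consecutive corrections is needed. For $p>d$ this is the whole construction. For $p=d$ very small bodies may be very fast; we then repeat the step at the scales $\delta^2,\delta^3,\dots$ and sum a geometric series. A single resulting estimate, Proposition \ref{P}, gives both the compactness of the velocities and the limit equation. Neither the Bogovskii operator nor the theory of transport equations enters the argument.

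Several ingredients are borrowed. From \cite{FRZ22,FRZ24} come the use of test functions that are constant near the bodies, the treatment of large bodies before small ones, the control of the speeds by the dissipation, and the identification of the stress through the energy equality. Grouping bodies by the connected components of a neighbourhood is the cluster decomposition of \cite{BFRZ}. Cutting off a potential is standard in small obstacle problems, see \cite{ILN,HI}; ours is given by the homotopy formula of the Poincar\'e lemma. Localization in time is a familiar device for moving domains, and summation over nested partitions is the usual chaining argument. The last two steps of the proof are versions of the arguments of Minty \cite{Mi} and Visintin \cite{Vi}.

Section \ref{w} contains the definition of weak solutions and the theorem. The spatial correction is constructed in Section \ref{r}, and the theorem is proved in Section \ref{a}. Section \ref{c} comments on the hypotheses.

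\section{Weak formulation, main result}\label{w}

Fix $0<T<\infty$ and put $Q=(0,T)\times\Omega$. Let $\mathcal V$ be the space of solenoidal fields in $C_c^\infty(\Omega;\R^d)$, let $H$ be its closure in $L^2$, and let
\[
V=\{\vc v\in W^{1,p}_0(\Omega;\R^d)\mid\Div\vc v=0\}.
\]
All these fields are extended by zero outside $\Omega$. We write $a\lesssim b$ if $a\leq Cb$ with a constant that may depend on the data and on a fixed test function, but not on $N$, the body, the time, or the scale under consideration.

\subsection{Weak formulation}

Let $\vr_N(t,\cdot)$ be equal to $\vr_{n,N}$ on $\mathcal S_{n,N}(t)$ and to $\vr_f$ in the rest of $\Omega$, and put $\vr_{0,N}=\vr_N(0,\cdot)$. A weak solution in the sense of \cite[Section 2.1]{FRZ24}, with initial velocity $\vu_{0,N}$, has the following properties.
\begin{itemize}
\item The rigid motions are absolutely continuous in time. The velocity $\vu_N$ belongs to $L^\infty(0,T;L^2)\cap L^p(0,T;V)$ and, for a.a.\ $t$, agrees a.e.\ on each body with the velocity of that body.
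\item There is a measurable $\mathbb S_N\in\partial F(\Ds\vu_N)$ such that
\begin{equation}\label{w1}
\int_Q\Big[\vr_N\vu_N\cdot\partial_t\bphi+(\vr_N\vu_N\otimes\vu_N-\mathbb S_N):\Grad\bphi+\vr_N\vc g\cdot\bphi\Big]\dx\dt
=-\int_\Omega\vr_{0,N}\vu_{0,N}\cdot\bphi(0)\dx
\end{equation}
for every solenoidal $\bphi\in C^1_c([0,T)\times\Omega;\R^d)$ such that $\Ds\bphi(t,\cdot)$ vanishes near $\bigcup_n\mathcal S_{n,N}(t)$ for all $t$.
\item For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{w2}
\frac12\int_\Omega\vr_N|\vu_N|^2(\tau)\dx+\int_0^\tau\!\!\int_\Omega\mathbb S_N:\Ds\vu_N\dx\dt
\leq\frac12\int_\Omega\vr_{0,N}|\vu_{0,N}|^2\dx+\int_0^\tau\!\!\int_\Omega\vr_N\vc g\cdot\vu_N\dx\dt.
\end{equation}
\end{itemize}
The definition in \cite{FRZ24} also includes the equation of continuity, which we shall not need.

\subsection{Main result}

\begin{Theorem}\label{T}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain, and let $(\vr_N,\vu_N)$ be weak solutions as above. Assume the following.
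\begin{itemize}
\item The convex potential $F$ satisfies \eqref{i3} with $p\geq d$, and $\vc g\in L^\infty(\Omega;\R^d)$.
\item For some $q>1$,
\begin{equation}\label{w3}
\sum_{n=1}^N\vr_{n,N}^q|\mathcal S_{n,N}|\lesssim1.
\end{equation}
\item Each body has positive measure. If $p=d$, there are $\lambda>0$ and $\beta\geq d$ such that
\begin{equation}\label{w4}
|\mathcal S_{n,N}|\geq\lambda r_{n,N}^\beta\quad\text{for all }n,N.
\end{equation}
\item For some $\vu_0\in H$,
\begin{equation}\label{w5}
\vr_{0,N}\vu_{0,N}\to\vr_f\vu_0\ \text{weakly in }L^2(\Omega;\R^d),\qquad
\int_\Omega\vr_{0,N}|\vu_{0,N}|^2\dx\to\int_\Omega\vr_f|\vu_0|^2\dx.
\end{equation}
\end{itemize}
Suppose that
\begin{equation}\label{w6}
N^3r_{N,N}^\gamma\to0,\qquad\text{where }\ \gamma=\min\Big\{\frac1p,\ \frac{q-1}{2q}\Big\}.
\end{equation}
Then, along a subsequence,
\[
\vu_N\to\vu\quad\text{weakly in }L^p(0,T;W^{1,p}_0(\Omega;\R^d))\text{ and strongly in }L^2(Q;\R^d),
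\]
where $\vu$ is a weak solution of \eqref{i2} in the whole of $Q$, with $\vu(0)=\vu_0$. If $F$ is strictly convex, the convergence is strong in $L^p(0,T;W^{1,p}_0(\Omega;\R^d))$.
\end{Theorem}

\begin{Remark}
Theorem \ref{T} contains \cite[Theorem 2.1]{FRZ24}. Indeed, \eqref{i1} with any $A>1$ gives $r_{N,N}\leq A^{-N/d}$ for large $N$, hence \eqref{w6}. The limit density $\overline\vr$ appearing there equals $\vr_f$, see \eqref{a1} below.
\end{Remark}

\begin{Remark}
The compatibility condition $\vu_0\in H$ is implicit in \cite{FRZ24}, where the solenoidal solution attains the value $\vu_0$. It is automatic if all $\vu_{0,N}$ belong to $H$. To see this, let $E_i$ be the projection of $\bigcup_n\mathcal S_{n,N}(0)$ on the $i$-th axis, so that $|E_i|\leq Nr_{N,N}\to0$, and put $\Theta_N(x)_i=\int_0^{x_i}1_{\R\setminus E_i}$. For $\zeta\in C^\infty(\R^d)$, the field $\Grad(\zeta\circ\Theta_N)$ vanishes a.e.\ on the bodies, so it is orthogonal to $\vr_{0,N}\vu_{0,N}$. It tends to $\Grad\zeta$ in $L^2(\Omega)$. Hence $\int_\Omega\vu_0\cdot\Grad\zeta\dx=0$ for all such $\zeta$, which means $\vu_0\in H$.
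\end{Remark}

Besides the inequalities of Korn, Sobolev, and Gagliardo--Nirenberg, we use two textbook facts. First, $\mathcal V$ is dense in $V$ \cite[Section III.4]{Ga}; in particular, $V$ is compactly and densely embedded in $H$. Second, functions $\vc v\in L^p(0,T;V)$ with $\partial_t\vc v\in L^{p'}(0,T;V^*)$ belong to $C([0,T];H)$, and any two of them satisfy the formula of integration by parts in time \cite[Proposition 23.23]{Ze}.

\section{Restriction operator}\label{r}

The following lemma makes a solenoidal field constant near $N$ fixed points, without any assumption on their mutual distances.

\begin{Lemma}\label{L}
Let $\bphi\in C^\infty(\R^d;\R^d)$ be solenoidal with $|\Grad\bphi|\leq L$. Let $X\subset\R^d$ consist of at most $N$ points, and let $\eta>0$. There is a solenoidal $\vc w\in C_c^\infty(\R^d;\R^d)$ such that:
\begin{itemize}
\item[\rm(i)] $\bphi-\vc w$ is constant on $B_{3\eta}(y)$ for each $y\in X$;
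\item[\rm(ii)] $\vc w(x)=0$ whenever $\bphi$ is constant on $B_{10N\eta}(x)$;
\item[\rm(iii)] with a constant $C_0$ depending only on $d$,
\[
|\supp\vc w|\leq C_0N\eta^d,\qquad \eta^{-1}|\vc w|+|\Grad\vc w|+|\Grad(\bphi-\vc w)|\leq C_0N^2L.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Let $U_j=\bigcup_{y\in X}B_{j\eta}(y)$. Mollifying the indicator function of $U_4$ at the scale $\eta/2$, we obtain $\chi\in C_c^\infty(U_5)$ with $\chi=1$ on $U_3$ and $|\Grad^j\chi|\leq C(d)\eta^{-j}$ for $j=0,1,2$. We set $\vc w=0$ outside $U_5$ and define it separately on each connected component of $U_5$.

Take a point of the component as the origin. The component is a connected union of at most $N$ open balls of radius $5\eta$, so $|x|<10N\eta$ on it. Put
\[
\vc v=\bphi-\bphi(0),\qquad \vc a(x)=\int_0^1\theta^{d-2}\vc v(\theta x)\,{\rm d}\theta,\qquad \mathbb W_{ij}=a_ix_j-x_ia_j .
\]
As $\Div\vc a=0$, the row--wise divergence of $\mathbb W$ is
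\[
\Div\mathbb W=(d-1)\vc a+(x\cdot\Grad)\vc a=\int_0^1\frac{\rm d}{{\rm d}\theta}\Big[\theta^{d-1}\vc v(\theta x)\Big]{\rm d}\theta=\vc v.
\]
On the component we define
\begin{equation}\label{r1}
\vc w=\Div(\chi\mathbb W)=\chi\vc v+\mathbb W\,\Grad\chi .
\end{equation}
This field is solenoidal because $\mathbb W$ is skew--symmetric. On the part of $U_3$ in the component we have $\bphi-\vc w=\bphi(0)$, which is (i). If $\bphi$ is constant on $B_{10N\eta}(x)$, then $\vc v$ vanishes on the segment $[0,x]$. Thus $\vc v(x)=0$ and $\mathbb W(x)=0$, which gives (ii). Finally, $|\vc v|,|\vc a|\leq L|x|$ and $|\Grad\vc a|\leq L$, so that
\[
|\vc v|+|\Grad\mathbb W|\leq C(d)LN\eta,\qquad |\mathbb W|\leq C(d)LN^2\eta^2 .
\]
Now (iii) follows from \eqref{r1} and $\supp\vc w\subset U_5$.
\end{proof}

\section{Asymptotic limit: Proof of Theorem \ref{T}}\label{a}

We begin with the uniform bounds. Put
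\[
\delta=r_{N,N},\qquad s=\frac1{1-\gamma},\qquad \vc m_N=\vr_N\vu_N,\qquad \mathbb G_N=\vr_N\vu_N\otimes\vu_N-\mathbb S_N .
\]
Then $1<s\leq p'\leq2$ and $s\leq\frac{2q}{q+1}<q$. By \eqref{w6}, $N\delta\to0$, and we may assume $11N\delta\leq1$. Since $\vr_N=\vr_f$ outside the bodies, \eqref{w3} and H\"older's inequality give
\begin{equation}\label{a1}
\sup_t\|\vr_N(t)\|_{L^q}\lesssim1,\qquad \sup_t\|\vr_N(t)-\vr_f\|_{L^s}\lesssim(N\delta^d)^{\frac1s-\frac1q}\to0 .
\end{equation}
By convexity and \eqref{i3}, any $\mathbb S\in\partial F(\mathbb D)$ satisfies $\mathbb S:\mathbb D\geq F(\mathbb D)$ and $|\mathbb S|\lesssim1+|\mathbb D|^{p-1}$. Hence \eqref{w2}, Gronwall's lemma, and Korn's inequality yield
\begin{equation}\label{a2}
\|\sqrt{\vr_N}\vu_N\|_{L^\infty(0,T;L^2)}+\|\vu_N\|_{L^p(0,T;V)}+\|\mathbb S_N\|_{L^{p'}(Q)}\lesssim1 .
\end{equation}
We pass to a subsequence such that $\vu_N\to\vu$ weakly in $L^p(0,T;V)$ and $\mathbb S_N\to\mathbb S$ weakly in $L^{p'}(Q)$. As $p\geq d$, the sequence $\vu_N$ is bounded in $L^2(0,T;L^\ell)$ for every finite $\ell$. By \eqref{a1}, \eqref{a2}, and H\"older's inequality,
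\begin{gather}
\|\vc m_N\|_{L^\infty(0,T;L^s)}+\|\mathbb G_N\|_{L^1(0,T;L^s)}+\|\mathbb G_N\|_{L^{p'}(0,T;L^1)}\lesssim1,\label{a3}\\
(\vr_N-\vr_f)\vu_N\to0\ \text{in }L^2(0,T;L^1),\qquad(\vr_N-\vr_f)|\vu_N|^2\to0\ \text{in }L^1(Q).\label{a4}
\end{gather}

Since $\vc h_{n,N}$ is the barycentre, $\vc h'_{n,N}(t)$ is the mean value of $\vu_N(t)$ over $\mathcal S_{n,N}(t)$. Consequently,
\begin{equation}\label{a5}
|\vc h_{n,N}'(t)|\lesssim r_{n,N}^{-\gamma/2}\|\vu_N(t)\|_V\quad\text{for a.a. }t.
\end{equation}
Indeed, for $p>d$ the mean is at most $\|\vu_N(t)\|_{L^\infty}\lesssim\|\vu_N(t)\|_V$. For $p=d$ it is at most $|\mathcal S_{n,N}|^{-1/\ell}\|\vu_N(t)\|_{L^\ell}$, and we use \eqref{w4} with $\ell=2\beta/\gamma$.

\subsection{Limit in the momentum equation}

Set $\vc m_N(0)=\vr_{0,N}\vu_{0,N}$. Call a time \emph{regular} if it is $0$ or a Lebesgue point of $\vc m_N:(0,T)\to L^s$. Almost every time is regular, and $\|\vc m_N(t)\|_{L^s}\lesssim1$ at all regular times, by \eqref{a3} and \eqref{w5}. For an interval $I=[a,b]$ with regular endpoints and $\bpsi\in\mathcal V$, define the residual
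\[
\mathcal R_I(\bpsi)=\int_\Omega\big(\vc m_N(b)-\vc m_N(a)\big)\cdot\bpsi\dx-\int_I\int_\Omega\big[\mathbb G_N:\Grad\bpsi+\vr_N\vc g\cdot\bpsi\big]\dx\dt .
\]
It is linear in $\bpsi$ and additive in $I$. Testing \eqref{w1} with $\theta(t)\bpsi(x)$, where $\theta$ is supported in $I$ and approximates its indicator function (with $\theta(0)=1$ if $a=0$), we get
\begin{equation}\label{a6}
\mathcal R_I(\bpsi)=0\quad\text{if }\Grad\bpsi=0\text{ near }\mathcal S_{n,N}(t)\text{ for all }n\text{ and all }t\in I .
\end{equation}
For an arbitrary $\bpsi\in\mathcal V$, H\"older's inequality with $1/s'=\gamma$ gives
\begin{equation}\label{a7}
|\mathcal R_I(\bpsi)|\lesssim|\supp\bpsi|^\gamma\Big(\|\bpsi\|_{L^\infty}+\|\Grad\bpsi\|_{L^\infty}\int_I\|\mathbb G_N\|_{L^s}\dt\Big).
\end{equation}

\begin{Proposition}\label{P}
For each $\bphi\in\mathcal V$ and all large $N$, we have $|\mathcal R_{[0,\tau]}(\bphi)|\lesssim N^3\delta^\gamma$ uniformly over regular times $\tau$.
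\end{Proposition}

\begin{proof}
\emph{Step 1: Partitions.} We say that a body is of generation $k\geq1$ if $\delta^{k+1}<r_{n,N}\leq\delta^k$. Let $K$ be the last generation present. By \eqref{a5}, a body of generation $k$ has speed $\lesssim\delta^{-k\gamma}\|\vu_N(t)\|_V$. The function $t\mapsto\int_0^t\|\vu_N\|_V$ is continuous, nondecreasing, and bounded uniformly in $N$, and regular times are dense. Hence $[0,\tau]$ has a partition $\mathcal P_k$ into closed intervals with regular endpoints such that
\begin{equation}\label{a8}
\#\mathcal P_k\lesssim\delta^{-k(1+\gamma)},\qquad |\vc h_{n,N}(t)-\vc h_{n,N}(\min I)|\leq\delta^k\quad\text{for }t\in I\in\mathcal P_k
\end{equation}
and for every body of generation $k$. We add to $\mathcal P_k$ the division points of the preceding partitions. As $\delta\leq\frac12$, this at most doubles the bound on $\#\mathcal P_k$. The partitions are now nested. Put $\mathcal P_0=\{[0,\tau]\}$.

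\medskip\noindent
\emph{Step 2: Frozen test functions.} Start from $\bphi_{0,[0,\tau]}=\bphi$. For $1\leq k\leq K$ and $I\in\mathcal P_k$, let $J\in\mathcal P_{k-1}$ contain $I$. Apply Lemma \ref{L} to $\bphi_{k-1,J}$, with $\eta=\delta^k$ and with $X$ the set of barycentres of the bodies of generation $k$ at the time $\min I$. Denote the resulting field by $\vc w_{k,I}$, and put
\[
\bphi_{k,I}=\bphi_{k-1,J}-\vc w_{k,I}.
\]
By (ii), the $k$-th step enlarges the support by a distance at most $10N\delta^k$, and these distances add up to at most $20N\delta$. Thus all the fields belong to $\mathcal V$ for large $N$. By (iii) and induction, with $L=\|\Grad\bphi\|_{L^\infty}$,
\begin{equation}\label{a9}
|\supp\vc w_{k,I}|\leq C_0N\delta^{kd},\qquad\delta^{-k}|\vc w_{k,I}|+|\Grad\vc w_{k,I}|\leq(C_0N^2)^kL .
\end{equation}

We claim that \emph{for $t\in I$, the field $\bphi_{k,I}$ is constant on the open $\delta^k$--neighbourhood of each body $\mathcal S_{n,N}(t)$ of generation at most $k$.} A body lies within the distance $r_{n,N}$ of its barycentre. So for a body of generation $k$, this neighbourhood is contained in $B_{3\delta^k}(\vc h_{n,N}(\min I))$ by \eqref{a8}, and (i) applies. For a body of an earlier generation, $\bphi_{k-1,J}$ is constant on the $\delta^{k-1}$--neighbourhood, by induction. Since $\delta^k+10N\delta^k\leq\delta^{k-1}$, property (ii) shows that $\vc w_{k,I}$ vanishes on the $\delta^k$--neighbourhood. The claim follows.

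\medskip\noindent
\emph{Step 3: Summation.} By the claim and \eqref{a6}, $\mathcal R_I(\bphi_{K,I})=0$ for all $I\in\mathcal P_K$. Linearity and additivity of the residual therefore give the telescoping identity
\[
\mathcal R_{[0,\tau]}(\bphi)=\sum_{k=1}^K\sum_{I\in\mathcal P_k}\mathcal R_I(\vc w_{k,I}).
\]
By \eqref{a7}, \eqref{a9}, \eqref{a3}, and \eqref{a8}, the modulus of the $k$-th inner sum is
\[
\lesssim(N\delta^{kd})^\gamma(C_0N^2)^k\Big(\delta^k\,\#\mathcal P_k+\int_0^T\|\mathbb G_N\|_{L^s}\dt\Big)
\lesssim N^\gamma(C_0N^2)^k\delta^{k\gamma(d-1)}\leq(C_0N^3\delta^\gamma)^k .
\]
The ratio $C_0N^3\delta^\gamma$ tends to zero by \eqref{w6}, and we conclude by summing the geometric series.
\end{proof}

The bodies play no further role. For $\bphi\in\mathcal V$, Proposition \ref{P} says that, uniformly over regular $\tau$,
\begin{equation}\label{a10}
\begin{gathered}
\int_\Omega\vc m_N(\tau)\cdot\bphi\dx=f_N(\tau)+o(1),\\
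f_N(\tau):=\int_\Omega\vc m_N(0)\cdot\bphi\dx+\int_0^\tau\!\!\int_\Omega\big[\mathbb G_N:\Grad\bphi+\vr_N\vc g\cdot\bphi\big]\dx\dt .
\end{gathered}
\end{equation}
By \eqref{a3}, the functions $f_N$ are bounded in $W^{1,p'}(0,T)$, hence precompact in $C[0,T]$. In view of \eqref{a4}, the weak convergence of $\int_\Omega\vu_N\cdot\bphi\dx$ to $\int_\Omega\vu\cdot\bphi\dx$ in $L^2(0,T)$ is therefore strong.

Choose an orthonormal basis $(\vc e_j)$ of $H$ consisting of elements of $\mathcal V$. Since the embedding $V\subset H$ is compact, there are $\varepsilon_M\to0$ such that
\[
\|\vc v\|_{L^2}^2\leq\sum_{j=1}^M\Big(\int_\Omega\vc v\cdot\vc e_j\dx\Big)^2+\varepsilon_M\|\vc v\|_V^2\quad\text{for all }\vc v\in V.
\]
Take $\vc v=\vu_N-\vu$, integrate in time, and let first $N\to\infty$ and then $M\to\infty$. We obtain
\[
\vu_N\to\vu\quad\text{in }L^2(Q;\R^d).
\]
By \eqref{a4}, it follows that $\vr_N\vu_N\otimes\vu_N\to\vr_f\vu\otimes\vu$ in $L^1(Q)$. In particular, $\vu\in L^\infty(0,T;H)$ by \eqref{a2}. Passing to the limit in \eqref{a10}, we find
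\begin{equation}\label{a11}
\vr_f\int_\Omega\vu(\tau)\cdot\bphi\dx=\lim_{N\to\infty}f_N(\tau)
=\vr_f\int_\Omega\vu_0\cdot\bphi\dx+\int_0^\tau\!\!\int_\Omega\big[(\vr_f\vu\otimes\vu-\mathbb S):\Grad\bphi+\vr_f\vc g\cdot\bphi\big]\dx\dt
\end{equation}
for a.a.\ $\tau$. The second equality holds for every $\tau\in[0,T]$.

The Gagliardo--Nirenberg inequality $\|\vu\|_{L^{d+2}}^{d+2}\lesssim\|\Grad\vu\|_{L^d}^d\|\vu\|_{L^2}^2$ shows that $\vu\in L^4(Q)$. Hence $\vu\otimes\vu\in L^2(Q)\subset L^{p'}(Q)$, and \eqref{a11} gives $\partial_t\vu\in L^{p'}(0,T;V^*)$. Thus $\vu\in C([0,T];H)$, relation \eqref{a11} holds for all $\tau\in[0,T]$, and $\vu(0)=\vu_0$. Integration by parts in time gives the weak form of the momentum equation in \eqref{i2} for every solenoidal test function in $C^1_c([0,T)\times\Omega;\R^d)$. We may also test with $\vu$ itself. As $\int_\Omega\vu\otimes\vu:\Grad\vu\dx=0$, this yields
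\begin{equation}\label{a12}
\int_Q\mathbb S:\Ds\vu\dx\dt=\frac{\vr_f}2\|\vu_0\|_{L^2}^2-\frac{\vr_f}2\|\vu(T)\|_{L^2}^2+\int_Q\vr_f\vc g\cdot\vu\dx\dt .
\end{equation}

\subsection{Identifying the limit in the viscous stress}

Let $\bphi\in\mathcal V$. Insert the inequality $\frac12\vr_N|\vu_N|^2\geq\vc m_N\cdot\bphi-\frac12\vr_N|\bphi|^2$ in \eqref{w2}. By \eqref{a10}, \eqref{a1}, and \eqref{w5}, for a.a.\ $\tau$,
\[
\int_0^\tau\!\!\int_\Omega\mathbb S_N:\Ds\vu_N\dx\dt\leq\frac{\vr_f}2\|\vu_0\|_{L^2}^2-f_N(\tau)+\frac{\vr_f}2\|\bphi\|_{L^2}^2+\int_0^\tau\!\!\int_\Omega\vr_N\vc g\cdot\vu_N\dx\dt+o(1),
\]
where $o(1)$ is independent of $\tau$. Both sides are continuous in $\tau$, so we may take $\tau=T$. Let $N\to\infty$, using \eqref{a11}, and then let $\bphi\to\vu(T)$ in $H$. Comparison with \eqref{a12} gives
\begin{equation}\label{a13}
\limsup_{N\to\infty}\int_Q\mathbb S_N:\Ds\vu_N\dx\dt\leq\int_Q\mathbb S:\Ds\vu\dx\dt .
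\end{equation}

For $\mathbb B\in L^p(Q;\R^{d\times d}_{\rm sym})$ we have $F(\Ds\vu_N)\leq F(\mathbb B)-\mathbb S_N:(\mathbb B-\Ds\vu_N)$. Weak lower semicontinuity of convex integrals and \eqref{a13} imply
\begin{equation}\label{a14}
\begin{aligned}
\int_QF(\Ds\vu)\dx\dt&\leq\liminf_{N\to\infty}\int_QF(\Ds\vu_N)\dx\dt\leq\limsup_{N\to\infty}\int_QF(\Ds\vu_N)\dx\dt\\
&\leq\int_Q\big[F(\mathbb B)-\mathbb S:(\mathbb B-\Ds\vu)\big]\dx\dt .
\end{aligned}
\end{equation}
Take $\mathbb B$ equal to a constant matrix on an arbitrary measurable set and to $\Ds\vu$ elsewhere. Letting the matrix run through a countable dense set, we conclude that $\mathbb S\in\partial F(\Ds\vu)$ a.e.\ in $Q$. Thus $\vu$ is a weak solution of \eqref{i2}.

\subsection{Strong convergence}

The choice $\mathbb B=\Ds\vu$ in \eqref{a14} shows that the nonnegative functions
\[
b_N=F(\Ds\vu_N)-F(\Ds\vu)-\mathbb S:(\Ds\vu_N-\Ds\vu)
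\]
tend to zero in $L^1(Q)$. Any subsequence has a further one along which $b_N\to0$ a.e.

Suppose $F$ is strictly convex. At a.e.\ point of $Q$, the convex function $\mathbb B\mapsto F(\mathbb B)-F(\Ds\vu)-\mathbb S:(\mathbb B-\Ds\vu)$ is nonnegative and vanishes only at $\Ds\vu$. It is therefore bounded away from zero outside each ball centred at $\Ds\vu$. Hence $\Ds\vu_N\to\Ds\vu$ a.e.\ along the latter subsequence. Moreover, \eqref{i3} and Young's inequality give
\[
|\Ds\vu_N|^p\lesssim b_N+1+|\Ds\vu|^p+|\mathbb S|^{p'},
\]
so the functions $|\Ds\vu_N|^p$ are equi--integrable. By Vitali's theorem and Korn's inequality, $\vu_N\to\vu$ in $L^p(0,T;W^{1,p}_0(\Omega;\R^d))$. This completes the proof of Theorem \ref{T}. \qed

\section{Concluding remarks}\label{c}

\subsection{Total volume}

It was conjectured in \cite[Section 5.1]{FRZ24} that the conclusion holds as soon as ${\rm vol}[N]\approx A^{-N}$ for some $A>1$. Theorem \ref{T} confirms this, and shows that ${\rm vol}[N]=o(N^{-3d/\gamma})$ is already enough. We have not tried to optimize the exponent. For equal balls in a Newtonian fluid, in a periodic slab, \cite{BFRZ} gives better ones.

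\subsection{Bodies of different sizes}

The proof of Proposition \ref{P} uses only two properties of a body of generation $k$: its diameter is at most $\delta^k$, and its speed is $\lesssim\delta^{-k\gamma}\|\vu_N\|_V$. If $p>d$, or if $r_{1,N}\geq r_{N,N}^2$, all bodies may thus be placed in the first generation, and Lemma \ref{L} is applied once on each time interval. The later generations serve only to cover the case $p=d$ with no lower bound on $r_{1,N}$.

\end{document}
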